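# Gross-Pitaevskii theory from the Bogoliubov-de Gennes equations in rough and strong potentials, uniformly in the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the ground-state grand potential of the Bogoliubov-de Gennes equations with contact interaction from both sides by Gross-Pitaevskii grand potentials, with constants independent of the particle number and of the size of the cloud. The external potential need not vary slowly, and need not be small compared with the binding energy of a pair. For traps with rough perturbations, the relative error is linear in the gas parameter and in an average of the perturbation over one pair volume, and both orders are optimal. In any bounded periodic potential that binds a pair, the Gross-Pitaevskii equation holds with a mass tensor and a coupling fixed by the two-body problem. For repulsive obstacles of arbitrary height, only its linear term has to be modified.

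---

Paired fermionic atoms are now studied in optical lattices, in disordered potentials, and across thin barriers. These potentials can change over the size of a pair and can exceed its binding energy. At the mean-field level such systems are described by the Bogoliubov-de Gennes (BdG) equations throughout the BCS-BEC crossover [1,2]. When the pairs are dilute, one would like to use the much simpler Gross-Pitaevskii (GP) equation instead, and to know the error.

Pieri and Strinati [3] obtained the GP equation by expanding the BdG equations in the gap function. They required $|V|\ll|\mu|$, $a|\nabla V|\ll|V|$, and $a^2|\nabla^2V|\ll|V|$, where $V$ is the external potential, $\mu$ the chemical potential, and $a>0$ the scattering length. They did not bound the remainder. Their connection was later tested numerically for barriers [4] and extended by coarse graining [5].

Hainzl and Seiringer [6] gave a proof for interactions described by a potential. Further theorems cover dynamics [7], Hartree-Fock terms [8], bounded domains [9], and traps [10]. They all concern a limit $\eta\to0$ in which the density is of order $\eta^2$ and $V(x)=\eta^2U(\eta x)$ with $U$ fixed. The potential is then weak and slowly varying, and the cloud spans a fixed number of healing lengths. The relative error is $\eta^{1/5}$ in Ref. [6] and at best $\eta$ in Ref. [9].

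Here we treat the ground state with the contact interaction itself and take no scaling limit. We first enclose the BdG grand potential between two GP grand potentials for *every* nonnegative potential, Eq. (15). The three conditions of Ref. [3] can then be replaced by one condition on a local average, Eq. (17). In the scaling above, with $U$ bounded, the error becomes $\eta^2$, and the estimate remains valid in the Thomas-Fermi regime. We next derive the GP equation in lattices of any depth and period, Eq. (26). Finally we include arbitrarily strong obstacles, Eq. (28).

Our starting point is the variational form of the BdG equations at zero temperature, in units $\hbar=2m=1$. We write $V=V_0+W$, where $V_0$ is bounded and periodic (possibly zero) and $W\ge0$ is locally integrable on $\mathbb R^3$. Let $H_2$ be the Hamiltonian of two fermions of opposite spin in $V_0$, and let $2\mu_c$ be the bottom of its spectrum. We assume that the pair is bound, that is,
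$$h=-\nabla^2+V_0-\mu_c\quad\text{satisfies}\quad \omega=\inf\operatorname{spec}h>0 .$$
We set $\mu=\mu_c+\delta/2$, so that $\delta>0$ is the chemical potential of the pairs. It is our small parameter.

A state is specified by a symmetric pair amplitude $\alpha(x,y)$, regarded also as an operator of norm at most $1/2$. With $Y=\alpha\alpha^\dagger$, the density matrix of each spin species obeys $\gamma=Y+\gamma^2$. For $\delta<2\omega$ the solution of lowest energy is $\gamma=\frac12(1-\sqrt{1-4Y})$. For an attraction $v$, the BdG equations are the stationarity conditions of $2\operatorname{Tr}(-\nabla^2+V-\mu)\gamma+\langle\alpha,v\alpha\rangle$. Splitting $\gamma$ as in Refs. [6-9] turns this into
$$\mathcal E[\alpha]=q[\alpha]+2\operatorname{Tr}h\gamma^2+\int(2W-\delta)\,n , \tag{1}$$
where $n(x)=\gamma(x,x)$ and $q[\alpha]=\langle\alpha,(H_2-2\mu_c)\alpha\rangle\ge0$. The interaction enters only through the two-body form $q$. Equation (1) with the zero-range form therefore defines the contact theory, and we put $\Omega(W,\delta)=\inf\mathcal E$.

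The zero-range form is
$$\alpha=S[\Delta]+\xi,\qquad S[\Delta]=\int_0^\infty e^{-th}\Delta\,e^{-th}dt,\qquad q=\langle\Delta,L\Delta\rangle+\langle\xi,(h_x+h_y)\xi\rangle . \tag{2}$$
Here $\xi\in H^1(\mathbb R^6)$, and the gap function $\Delta\in H^{1/2}(\mathbb R^3)$ is the coefficient of the singularity $\alpha\simeq\Delta/(8\pi|x-y|)$. With $p_t$ the kernel of $e^{t\nabla^2}$ and $\lambda>0$ arbitrary,
$$L=\frac{\sqrt{\lambda-\nabla^2/4}-1/a}{8\pi}-K,\qquad K(x,y)=\int_0^\infty\!\big[e^{-th}(x,y)^2-e^{-2\lambda t}p_t(x-y)^2\big]dt . \tag{3}$$
For free particles this is the form of Ref. [11]. Any bounded potential is included by completing the square in $\xi$. The operator $L$ is the regularized linear kernel of the gap equation of Ref. [3].

Three elementary inequalities will be used repeatedly. Throughout, $\|\cdot\|$ is the $L^2$ norm, and $C,c>0$ are constants independent of $W$ and $\delta$. Let $\nu(x)=Y(x,x)$. Since $Y$ and $\gamma$ commute, $Y\le\gamma$, and $\omega\operatorname{Tr}\gamma^2\le\operatorname{Tr}h\gamma^2$, we have
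$$\mathcal E\ge q+(2-\delta/\omega)\operatorname{Tr}hY^2+\int(2W-\delta)\,\nu . \tag{4}$$
For any Hilbert-Schmidt operator $Z$, expanding $\|h^{1/2}Y-h^{-1/2}Z\|^2\ge0$ gives
$$\operatorname{Tr}hY^2\ge2\operatorname{Re}\operatorname{Tr}Z^\dagger Y-\operatorname{Tr}Z^\dagger h^{-1}Z . \tag{5}$$

For upper bounds we take $\alpha=S[\Delta]$ with $0\le\Delta\le C\sqrt\delta$. Its operator norm is at most $\sup\Delta/2\omega$, so $Y\le\gamma\le(1+C\delta)Y$. Evaluating $h\alpha+\alpha h=\Delta$ in an eigenbasis of $\alpha$ gives $2\operatorname{Tr}hY^2=\operatorname{Tr}\Delta\alpha^3$. Hence
$$\mathcal E\le\langle\Delta,L\Delta\rangle+(1+C\delta)\Big(\operatorname{Tr}\Delta\alpha^3+2\int W\nu\Big)-\delta\int\nu . \tag{6}$$

We compare $\Omega$ with the infimum $\Omega_{\rm GP}(U,\delta)\le0$ of
$$\mathcal G_{U,\delta}[\psi]=T[\psi]+\int\Big[(2U-\delta)|\psi|^2+\frac g2|\psi|^4\Big],\qquad T[\psi]=\frac12\int\nabla\psi^*\!\cdot M^{-1}\nabla\psi . \tag{7}$$
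To avoid an a priori bound on the density, we also use
$$F_\tau(s)=s^2-(s-\tau)_+^2=2s\min(s,\tau)-\min(s,\tau)^2 .$$
If $U\ge0$ and $g\tau\ge\delta$, the truncation $\psi\to\min(|\psi|,\sqrt\tau)$ does not raise (7). The same is true when $|\psi|^4$ is replaced by $F_\tau(|\psi|^2)$. The two functionals thus have the same infimum, which may be taken over $0\le\psi\le\sqrt\tau$.

Consider first $V_0=0$ and $a>0$, and take $a$ as the unit of length. Then $h=1-\nabla^2$, the binding energy is $2$, and $h^{-1}$ has the kernel $G(r)=e^{-r}/4\pi r$. The normalized bound state is $\varphi=\sqrt{8\pi}\,G$, and $(G*G*G)(0)=1/32\pi$. In Eq. (7) we take $M=1$ and $g=8\pi$, which correspond to the pair mass $2m$ and the pair scattering length $2a$ of Ref. [3].

With $R=(x+y)/2$ and $r=x-y$, write $\alpha=\alpha_0+\alpha_\perp$, where $\alpha_0=\psi(R)\varphi(r)$ is the projection on the bound state. Then
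$$q\ge\tfrac12\|\nabla_R\alpha\|^2+2\|\alpha_\perp\|^2,\qquad \|\nabla\psi\|\le\|\nabla_R\alpha\|,\qquad\|\nabla\sqrt\nu\|\le\|\nabla_R\alpha\| . \tag{8}$$
The last bound is of Hoffmann-Ostenhof type [12]. It follows from the Schwarz inequality on differentiating $\nu(x)=\int|\alpha(x,x-r)|^2dr$. Using $\sqrt\nu$ as the GP wave function makes the term $\int2W\nu$ in Eq. (4) exact. This is why no regularity of $W$ is needed.

It remains to express the quartic term through $\nu$. The density of $\alpha_0$ is $\nu_0=k_1*|\psi|^2$, where $k_1$ is the distribution of $r/2$ in the bound state, and $\int|\nu-\nu_0|\le2\|\alpha\|\|\alpha_\perp\|$. In Eq. (5) we choose
$$Z(x,y)=8\pi\,G(x-y)\,\tilde w\Big(\frac{x+y}2\Big),\qquad \tilde w=k_1*w,\qquad w=\min(\nu,\delta).$$
Its operator norm is at most $8\pi\delta$. In momentum space, Hölder's inequality gives $\int\hat G(p)^2\hat G(p+P/2)\,dp\le\int\hat G(p)^3dp$. Therefore
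$$\operatorname{Tr}Zh^{-1}Z\le2\pi\int\tilde w^2\le2\pi\int w^2 . \tag{9}$$

In the other term of Eq. (5), replacing $\alpha$ by $\alpha_0$ costs at most $C\delta\|\alpha\|\|\alpha_\perp\|$. We are left with
$$\operatorname{Tr}Z\alpha_0\alpha_0^\dagger=64\pi^2\!\iiint G(x-x')G(x'-y)G(y-x)\,\tilde w(X)\,\psi(R)^*\psi(R')\,dx\,dx'dy ,$$
where $X,R,R'$ are the midpoints of the sides of the triangle $x,x',y$. The weight is positive and symmetric in these midpoints. Each of its two-point marginals is $2\pi k_2$, with $k_2$ an even probability density of finite second moment. Inserting $2\operatorname{Re}\psi(R)^*\psi(R')=|\psi(R)|^2+|\psi(R')|^2-|\psi(R)-\psi(R')|^2$ gives
$$\operatorname{Tr}Z\alpha_0\alpha_0^\dagger\ge2\pi\int(k_2*w)\,\nu_0-C\delta\|\nabla\psi\|^2 . \tag{10}$$
Here $\nu_0$ can be replaced by $\nu$, again at a cost $C\delta\|\alpha\|\|\alpha_\perp\|$.

To remove $k_2$ we use
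$$\big(w(x)-w(y)\big)\big(\nu(x)-\nu(y)\big)\le4\delta\big(\sqrt{\nu(x)}-\sqrt{\nu(y)}\big)^2 .$$
This is immediate when both densities lie on the same side of $\delta$. Otherwise, call their square roots $s_1>t>s_2$, with $t=\sqrt\delta$. The claim then follows from $(t-s_2)(s_1+s_2)\le(s_1-s_2)(t+s_2)$. Consequently
$$\int(w-k_2*w)\,\nu=\frac12\iint k_2(x-y)\big(w(x)-w(y)\big)\big(\nu(x)-\nu(y)\big)\le C\delta\|\nabla\sqrt\nu\|^2 . \tag{11}$$
Equations (5) and (8)-(11) combine to
$$\operatorname{Tr}hY^2\ge2\pi\int F_\delta(\nu)-C\delta\|\nabla_R\alpha\|^2-C\delta\|\alpha\|\|\alpha_\perp\| . \tag{12}$$

We insert this into Eq. (4). The last term is absorbed by $2\|\alpha_\perp\|^2$ in Eq. (8), leaving $-C\delta^2\int\nu$. Every state therefore satisfies
$$\mathcal E[\alpha]\ge(1-C\delta)\Big\{\mathcal G_{W,\delta_+}[\sqrt\nu]-4\pi\int(\nu-\delta)_+^2\Big\},\qquad\delta_+=\delta+C\delta^2 . \tag{13}$$
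By the truncation property, the right-hand side is at least $\Omega_{\rm GP}(W,\delta_+)$.

For the opposite bound we use Eq. (6) with $\Delta=\sqrt{32\pi}\,\psi$, where now $\psi$ is any function in $H^1$ with $0\le\psi\le\sqrt\delta$. The four terms obey
$$\langle\Delta,L\Delta\rangle\le\tfrac12\|\nabla\psi\|^2,\quad \operatorname{Tr}\Delta\alpha^3\le4\pi\!\int\psi^4,\quad \nu\le\varphi^2*\psi^2,\quad \int\nu\ge\|\psi\|^2-\tfrac18\|\nabla\psi\|^2 . \tag{14}$$
The first holds because $32\pi L=4(\sqrt{1+P^2/4}-1)\le P^2/2$ at momentum $P$. In the second, the trace is an integral of $\psi(z_1)\cdots\psi(z_4)\le\frac14\sum_i\psi(z_i)^4$ against a positive translation-invariant kernel. The weight of this kernel per unit volume is $4\pi$, since $S[\sqrt{32\pi}]=\varphi(x-y)$.

For the third, the Schwarz inequality gives $\alpha(x,y)^2\le\varphi(x-y)\,S[\sqrt{32\pi}\,\psi^2](x,y)$. Integrating over $y$ produces the convolution of $\psi^2$ with
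$$16\pi\int_0^\infty dt\,e^{-t}p_t\int_t^\infty ds\,e^{-s}p_s=8\pi G^2=\varphi^2 .$$
The fourth follows from $\|\alpha\|^2=\langle\psi,(1-\nabla^2/4)^{-1/2}\psi\rangle$.

Thus $\mathcal E\le(1+C\delta)\,\mathcal G_{\varphi^2*W,\,\delta-C\delta^2}[\psi]$, and we have our first result. *For $V_0=0$ there are absolute constants $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$ and every $W\ge0$,*
$$\Omega_{\rm GP}(W,\delta+C\delta^2)\le\Omega(W,\delta)\le\Omega_{\rm GP}(\varphi^2*W,\delta-C\delta^2). \tag{15}$$

We now determine when the smearing by $\varphi^2$ can be dropped. Assume that $W\ge\delta$ outside a bounded set, so that GP minimizers exist. Let $W=W_1+W_2$, where $W_2$ is a smooth trap of at most polynomial growth with $\nabla^2W_2\le b$ for some $b\ge0$. The rough part $W_1\ge0$ is measured by
$$\kappa=\sup_x\int\frac{e^{-2|x-y|}}{4\pi|x-y|}\,W_1(y)\,dy . \tag{16}$$
By Newton's theorem, $\varphi^2*f-f=j*\nabla^2f$ with
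$$0\le j(r)=\frac1{4\pi}\int_{|z|>r}\varphi(z)^2\Big(\frac1r-\frac1{|z|}\Big)dz\le\frac{e^{-2r}}{4\pi r},\qquad\int j=\frac1{12}.$$
In particular, $\varphi^2*W_2-W_2\le b/12$.

For $W_1$ we move the Laplacian onto the density. Let $\psi\ge0$ minimize $\mathcal G_{W,\delta_-}$, with $\delta_-\le\delta$. The GP equation gives
$$\nabla^2\psi^2=2|\nabla\psi|^2+4(2W-\delta_-+8\pi\psi^2)\psi^2\ge-4\delta\psi^2 .$$
This function is integrable and has zero integral, so its positive part integrates to at most $4\delta\|\psi\|^2$. Hence
$$\int(\varphi^2*W_1-W_1)\psi^2=\int(j*W_1)\nabla^2\psi^2\le4\kappa\delta\|\psi\|^2 .$$
We use this $\psi$ as a trial function on the right of Eq. (15). *Under the assumptions just stated,*
$$\Omega_{\rm GP}(W,\delta_+)\le\Omega(W,\delta)\le\Omega_{\rm GP}(W,\delta_-),\qquad \delta_-=\delta-C\delta^2-8\kappa\delta-\frac b6 . \tag{17}$$
The two theories thus differ by at most a small shift of the chemical potential, whatever the number of particles.

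The orders $\delta^2$ and $\kappa\delta$ of this shift cannot be improved. In a large flat box, with $s=\sqrt{1-\delta/2}$, the BCS grand potential per unit volume at constant gap is
$$-\frac{(1-s)\Delta^2}{8\pi}+\frac{\Delta^4}{256\pi s^3}-\frac{5\Delta^6}{8192\pi s^7}+O(\Delta^8).$$
The sixth-order term is the three-body correction of Ref. [3]. The minimum is $-(\delta^2/16\pi)[1+\delta/8+O(\delta^2)]$, which requires a shift $\delta^2/16$ to leading order.

For the term $\kappa\delta$, take a periodic $W=v\sum_kU_ke^{ik\cdot x}$ inside a very large box. By Eq. (4), $\Omega$ vanishes below the two-body threshold, while $\Omega_{\rm GP}$ is negative above the bottom of $-\frac12\nabla^2+2W$. Each Fourier component acts on a pair as $2vU_ke^{ik\cdot R}\cos(k\cdot r/2)$, and the intermediate states cost at least $k^2/2$. To second order in $v$, the first threshold therefore exceeds the second by at least
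$$8v^2\sum_{k\ne0}\frac{|U_k|^2}{k^2}\int\varphi(r)^2\sin^2\frac{k\cdot r}2\,dr .$$
For slabs of unit thickness, height $v$, and spacing $D\gg1$, this is at least $cv^2/D$. At threshold $\delta\simeq2v/D$ and $\kappa$ is of order $v$. The required shift is thus of order $\kappa\delta\gg\delta^2$.

We turn to a periodic $V_0$ of arbitrary strength. Constants may now depend on $V_0$ and $a$, and a bar denotes the average over a cell. Conjugation by the positive periodic ground state makes $h-\omega$ a uniformly elliptic operator in divergence form. The Gaussian bounds for its heat kernel and for the time derivative of that kernel [13] give
$$e^{-th}(x,y)+t\,|he^{-th}(x,y)|\le Ce^{-\omega t/2}p_{Ct}(x-y). \tag{18}$$
We choose $\lambda>\sup|V_0-\mu_c|$. The Feynman-Kac formula and Eq. (18) then imply $0\le K(x,y)\le Ce^{-cr}/r^2$, with $r=|x-y|$. Off the diagonal, $L$ has the kernel $-Q$, where $Q(x,y)=\int_0^\infty e^{-th}(x,y)^2dt$.

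The spectrum of $L$ starts at zero. Indeed $L\ge0$ by Eq. (2), while $L\ge c$ would give $q\ge c'\|\alpha\|^2$, contrary to the definition of $\mu_c$. The Bloch fibers of $L$ have compact resolvent and are analytic in the quasimomentum $P$. Replacing $\Delta$ by $|\Delta|$ does not raise $\langle\Delta,L\Delta\rangle$, so there is a nonzero periodic $\Delta_0\ge0$ with $L\Delta_0=0$. This is the two-body equation studied in Ref. [14].

For large $s$ we have $\Delta_0=(L+K+s)^{-1}(K+s)\Delta_0$. The free resolvent appearing here has a strictly positive kernel bounded by $Ce^{-cr}/r^2$. Iterating Young's inequality shows that $\Delta_0$ is bounded, and positivity gives $\Delta_0\ge c$. The equation $L\Delta_0=0$ yields the ground-state representation
$$\langle\Delta_0f,L\Delta_0f\rangle=\frac12\iint Q(x,y)\Delta_0(x)\Delta_0(y)\,|f(x)-f(y)|^2 . \tag{19}$$

We now argue as Kirsch and Simon [15] did for Schrödinger operators. Since $K\ge0$, Eq. (19) and the min-max principle bound the bands of $L$ from below by a constant times those of $\sqrt{\lambda-\nabla^2/4}-\sqrt\lambda$. In a small ball $|P|\le P_0$, the lowest band $\ell(P)$ is therefore simple, analytic, and at least $cP^2$. It is even by time reversal. On all remaining Bloch states, $L\ge c$.

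Let $A=S[\Delta_0]$ be the pair wave function at threshold, normalized so that its density $\rho$ has $\bar\rho=1$. The parameters of Eq. (7) are defined by
$$\rho(x)=A^2(x,x),\qquad \overline{\Delta_0^2}\;\ell(P)=\tfrac12P\cdot M^{-1}P+O(P^4),\qquad g=2\,\overline{\Delta_0(x)A^3(x,x)} , \tag{20}$$
where powers of $A$ are operator products. Both $M$ and $g$ are positive. For $V_0=0$ and $a=1$ one recovers $\Delta_0=\sqrt{32\pi}$, $\rho=1$, $M=1$, and $g=8\pi$.

Gap functions and GP wave functions are matched as follows. For $|P|\le P_0$, the lowest Bloch functions can be chosen as $e^{iP\cdot x}[\Delta_0+O(P)]$, with the same norm per cell as $\Delta_0$. We relate the amplitude $\beta(P)$ of $\Delta$ on these functions to $\psi$ by
$$\hat\psi=\theta\beta,\qquad \theta(P)^2=\frac{2\,\overline{\Delta_0^2}\,\ell(P)}{P\cdot M^{-1}P}=1+O(P^2),$$
and discard all other components. The squared norm of what is discarded is bounded by $C$ times its energy.

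Starting from any state $\alpha$ with gap $\Delta$, this gives a $\psi$ with $T[\psi]\le q$, and we set $e=q$. Starting from any $\psi$, it gives a $\Delta$ with $\langle\Delta,L\Delta\rangle\le T[\psi]$, and we set $\alpha=S[\Delta]$ and $e=T[\psi]$. In both cases $f=\Delta/\Delta_0$ satisfies $\|f-\psi\|^2\le Ce$.

In the second case we take $0\le\psi\le\sqrt\tau$, with $\tau=2\delta/g$, and replace $f$ by $\min(|f|,\sqrt\tau)$ before forming $\alpha$. This raises neither (19) nor $|f-\psi|$, and it makes Eq. (6) applicable.

By Eq. (18), $\|S[\Delta]\|\le C\|\Delta\|$. The Schwarz argument for the third bound in Eq. (14), applied to $|\psi(z)-\psi(x)|$ instead of $\psi(z)$, gives $\|S[\Delta_0\psi]-\psi A\|\le C\|\nabla\psi\|$. In both cases, therefore,
$$\alpha(x,y)=\psi(x)A(x,y)+\zeta(x,y),\qquad\|\zeta\|^2+\|\nabla\psi\|^2+\|f-\psi\|^2\le Ce . \tag{21}$$

Periodic coefficients can be replaced by their averages. Let $\sigma(x,y)$ be jointly periodic with $|\sigma|\le Ce^{-cr}/r^2$, and let $\bar\sigma$ be the cell average of $\int\sigma\,dy$. Replacing $f_2(y)$ by $f_2(x)$, and then using the $L^1$ Poincaré inequality on each cell, gives
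$$\Big|\iint\sigma(x,y)f_1(x)f_2(y)-\bar\sigma\int f_1f_2\Big|\le C\big(\|\nabla f_1\|\|f_2\|+\|f_1\|\|\nabla f_2\|\big). \tag{22}$$
The same bound holds for $\int\sigma f_1f_2$ with a bounded periodic function $\sigma(x)$.

Put $\mathcal R=e+\delta\|\psi\|^2$, so that $\delta(\|\psi\|\sqrt e+e)\le C\sqrt\delta\,\mathcal R$. Let $\epsilon^2=\delta+\sup W$ be small. By Eq. (21), $\sqrt\nu$ and $\sqrt\rho\,|\psi|$ differ by at most $C\sqrt e$ in norm. Together with Eq. (22), this gives
$$\delta\Big|\int\nu-\|\psi\|^2\Big|\le C\sqrt\delta\,\mathcal R,\qquad\Big|\int W\big(\nu-\rho|\psi|^2\big)\Big|\le\epsilon\int W\rho|\psi|^2+C\epsilon e . \tag{23}$$

To bound the quartic term from below, we introduce $B=hA^2=\Delta_0A-AhA$. We have
$$AhA=\iint e^{-th}\Delta_0\,he^{-(t+t')h}\Delta_0\,e^{-t'h}\,dt\,dt' .$$
The factor $1/(t+t')$ from Eq. (18) is cancelled by the integration at fixed $t+t'$. Hence the kernels of $B$, $A$, $h^{-1}$, and their operator products are bounded by $Ce^{-cr}/r$. Moreover $BA^2=\Delta_0A^3-ABA$, so by cyclicity the trace of $BA^2$ per unit volume is $g/4$.

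In Eq. (5) we take $Z=wB$ with $w=\min(|\psi|^2,\tau)$. Its operator norm is at most $C\delta$, so replacing $\alpha$ by $\psi A$ costs $C\delta(\|\psi\|\sqrt e+e)$. The two traces then become
$$\iint B(x,y)A^2(x,y)\,(w\psi)(x)\,\psi(y)^*\qquad\text{and}\qquad\iint h^{-1}(x,y)\,(BB^\dagger)(y,x)\,w(x)w(y).$$
Both have the form (22) with $\bar\sigma=g/4$. Using $|\nabla(w\psi)|\le3\tau|\nabla\psi|$, $w\le\sqrt\tau|\psi|$, and $|\nabla w|\le2\sqrt\tau|\nabla\psi|$, we obtain
$$2\operatorname{Tr}hY^2\ge\frac g2\int F_\tau(|\psi|^2)-C\sqrt\delta\,\mathcal R . \tag{24}$$

For the trial state, $\operatorname{Tr}\Delta\alpha^3$ is an integral of $f(z_1)\cdots f(z_4)$ against a positive, jointly periodic kernel. Each one-point marginal of this kernel has average $g/2$ and is bounded, by Eq. (18). Let $\sigma$ be the mean of the four marginals. The arithmetic-geometric mean inequality and Eqs. (21) and (22) give
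$$\operatorname{Tr}\Delta\alpha^3\le\int\sigma f^4\le\frac g2\int\psi^4+C\sqrt\delta\,\mathcal R . \tag{25}$$

We insert Eqs. (23) and (24) into Eq. (4), and Eqs. (23) and (25) into Eq. (6). All errors are absorbed by an overall factor $1\mp C\epsilon$ and a relative change $\pm C\epsilon$ of $\delta$. The truncation property then yields our second result. *For every bounded periodic $V_0$ that binds a pair, there are $\epsilon_0,C>0$ such that, for every $W\ge0$ with $\epsilon=(\delta+\sup W)^{1/2}\le\epsilon_0$,*
$$\Omega_{\rm GP}\big(\rho W,(1+C\epsilon)\delta\big)\le\Omega(W,\delta)\le\Omega_{\rm GP}\big(\rho W,(1-C\epsilon)\delta\big). \tag{26}$$
The corresponding GP equation, with the parameters (20), reads
$$-\tfrac12\nabla\cdot M^{-1}\nabla\psi+2\rho W\psi+g|\psi|^2\psi=\delta\,\psi . \tag{27}$$

The smallness of $W$ entered only in the second bound of Eq. (23). It can be dropped if $W$ is kept in the two-body operator. For bounded $W\ge0$ of any size, let $L_W$, $S_W$, and $Q_W$ be defined with $h+W$ in place of $h$, and put
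$$\Omega'(W,\delta)=\inf_f\Big\{\langle\Delta_0f,L_W\Delta_0f\rangle+\int\Big(\frac g2|f|^4-\delta|f|^2\Big)\Big\}.$$
Here $L_W=L+(Q-Q_W)$ and $0\le Q_W\le Q$. The quadratic form is thus (19) with $Q_W$ in place of $Q$, plus a nonnegative local term. The truncation property therefore still holds.

For any state, Eq. (2) applied to $h+W$ gives $q+2\int W\nu\ge\langle\Delta,L_W\Delta\rangle$. By Eq. (21), we may replace $\psi$ by $f$ in Eq. (24) and in the first bound of Eq. (23), at a cost $C\sqrt\delta\,\mathcal R$. Equation (4) then gives the lower bound below.

Conversely, given $0\le f\le\sqrt\tau$, take $\alpha=S_W[\Delta_0f]$. Then $q\le q+2\int W\nu=\langle\Delta,L_W\Delta\rangle$, and the argument for Eq. (6) gives
$$\mathcal E\le\langle\Delta,L_W\Delta\rangle+(1+C\delta)\operatorname{Tr}\Delta\alpha^3-\delta\int\nu .$$
Let $\psi$ be the function assigned to this state, with $e=q$. The first bound of Eq. (23) applies. Since $0\le\alpha\le S[\Delta]$ pointwise, Eq. (25) also applies, with $\min(|\psi|,\sqrt\tau)$ in place of $\psi$. Returning to $f$ as before, we reach our third result. *For small $\delta$ and every bounded $W\ge0$, with constants independent of $W$ and of its height,*
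$$\Omega'\big(W,(1+C\sqrt\delta)\delta\big)\le\Omega(W,\delta)\le\Omega'\big(W,(1-C\sqrt\delta)\delta\big). \tag{28}$$
Strong obstacles of the size of a pair thus affect only the linear term. The nonlinearity stays local and keeps its coefficient.

The bounds also identify the density and the gap. We show this in the setting of Eq. (17). Let $\psi_+\ge0$ minimize $\mathcal G_{W,\delta_+}$, so that $\psi_+^2\le\delta_+/8\pi\le\delta/2$. Convexity of the kinetic energy in the density [16] gives
$$\mathcal G_{W,\delta_+}[\sqrt\nu]\ge\Omega_{\rm GP}(W,\delta_+)+4\pi\int d^2,\qquad d=|\nu-\psi_+^2| .$$
We also have $d^2-(\nu-\delta)_+^2\ge\min(d^2,\delta d/2)$. Using Eq. (13), and $\psi_+$ as a trial function on the right of Eq. (17), we find for every state
$$c\int\min(d^2,\delta d)\le\big(\mathcal E[\alpha]-\Omega\big)+(\delta_+-\delta_-)\|\psi_+\|^2 . \tag{29}$$

If $\mathcal E[\alpha]\le0$, Eq. (1) implies $q+\operatorname{Tr}\gamma^2\le\delta\int\nu$. With Eq. (21), this gives
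$$\int|n-\nu|\le\delta\int\nu,\qquad\Big\|\sqrt\nu-\frac{|\Delta|}{\sqrt{32\pi}}\Big\|^2\le C\delta\int\nu . \tag{30}$$
This is the relation $n=(m^2a/8\pi)|\Delta|^2$ of Ref. [3] between pair density and gap, now with an error bound.

These results cover situations of experimental interest. A planar barrier with $\int W_1\,dx_1=\mathcal A$ has $\kappa\le\mathcal A/4$. The ordinary GP equation therefore describes it whenever $\mathcal A\,a\ll1$, however high and thin it is. Bounded disorder has $\kappa\le\sup W_1/4$ for any correlation length, so the two gradient conditions of Ref. [3] are unnecessary. Equation (26) involves no single-band approximation for the atoms and no condition on the sign of $a$. It thus applies to the molecules that a lattice binds at unitarity and at negative $a$ [14].

All statements concern ground states of BdG theory at zero temperature. In particular, the pair scattering length keeps its mean-field value $2a$, whereas the four-body value is about $0.6a$ [17]. We do not claim that the square-root errors in Eqs. (26) and (28) are optimal.

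To summarize, the reduction of the BdG equations to GP theory needs dilute pairs but does not need a weak or slowly varying potential. It holds uniformly in the size of the system, with errors of optimal order for rough potentials. Strong lattices and strong obstacles enter only through quantities fixed by the two-body problem.

---

[1] P. G. de Gennes, *Superconductivity of Metals and Alloys* (Benjamin, New York, 1966).

[2] G. C. Strinati, P. Pieri, G. Röpke, P. Schuck, and M. Urban, Phys. Rep. **738**, 1 (2018).

[3] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003); cond-mat/0301023.

[4] A. Spuntarelli, P. Pieri, and G. C. Strinati, Phys. Rep. **488**, 111 (2010).

[5] S. Simonucci and G. C. Strinati, Phys. Rev. B **89**, 054511 (2014).

[6] C. Hainzl and R. Seiringer, Lett. Math. Phys. **100**, 119 (2012); arXiv:1105.1100.

[7] C. Hainzl and B. Schlein, J. Funct. Anal. **265**, 399 (2013).

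[8] G. Bräunlich, C. Hainzl, and R. Seiringer, Math. Phys. Anal. Geom. **19**, 13 (2016).

[9] R. L. Frank, M. Lemm, and B. Simon, Calc. Var. Partial Differ. Equ. **56**, 54 (2017); arXiv:1608.01088.

[10] A. Calignano and M. Correggi, "Derivation of the Gross-Pitaevskii theory for interacting fermions in a trap," in *Quantum Mathematics*, Springer INdAM Series (2023).

[11] G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).

[12] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[13] D. G. Aronson, Bull. Amer. Math. Soc. **73**, 890 (1967); E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989), and J. London Math. Soc. **55**, 105 (1997).

[14] G. Orso, L. P. Pitaevskii, S. Stringari, and M. Wouters, Phys. Rev. Lett. **95**, 060402 (2005); M. Wouters and G. Orso, Phys. Rev. A **73**, 012707 (2006). A potential smeared over the pair appears in the first paper, in first-order two-body perturbation theory.

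[15] W. Kirsch and B. Simon, J. Funct. Anal. **75**, 396 (1987).

[16] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[17] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).
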